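\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\AA{\mathbb{A}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\LL{\mathcal{L}}
\def\EE{\mathcal{E}}
\def\MM{\mathcal{M}}
\def\bb{\mathbf{b}}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Liminal Counts of Subvarieties in Every Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^c_{d,n}(q)$ count the irreducible subvarieties of codimension $c$ and degree $d$ in affine $n$-space over $\FF_q$. For $c=1$, Hyde showed that these counts converge as $n\to\infty$. We prove for every $c$ that $M^c_{d,n}(q)$ is exactly a finite rational linear combination of powers $q^{f(n)}$, where the $f$ are polynomials independent of $q$. The counts converge $p$-adically to a rational number, at the rate found by Hyde. Similar expansions hold for forms of bounded strength and for ideals with a given Betti table. The limit is in general not a rational function of $q$, so Hyde's liminal reciprocity does not extend to all codimensions.
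\end{abstract}

\maketitle

\section{Introduction}

How many irreducible subvarieties of codimension $c$ and degree $d$ does $\AA^n$ contain over a finite field $\FF_q$ of characteristic $p$? Call this number $M^c_{d,n}(q)$. It counts the prime ideals of height $c$ in $\FF_q[x_1,\ldots,x_n]$ whose projective closure has degree $d$. For $c=1$ it counts irreducible polynomials up to scaling. Hyde \cite[Thm. 1.1]{Hyde} proved that $M^1_{d,n}(q)$ is a polynomial in $q$ which agrees modulo $q^{n+1}$ with the power series expansion of
\begin{equation}\label{eqn hyde}
M^1_{d,\infty}(q)=-M^1_{d,1}\Big(\frac{q}{q-1}\Big).
\end{equation}
He named this identity \emph{liminal reciprocity}. He also observed a ``higher stability'' among the terms that disappear in the limit.

Hyde's proof inverts a formula for the number of all polynomials of degree $d$. For $c\geq2$ the corresponding total is a point count on a Chow variety, and no comparable formula is available. We may still fix $q$ and look for a $p$-adic limit. Here are the first values for $c=d=q=2$.

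\begin{center}
\begin{tabular}{|c|r|l|}
\hline
$n$ & $M^2_{2,n}(2)$ & $45M^2_{2,n}(2)-98$\\
\hline
2 & 6 & $2^2\cdot 43$\\
3 & 546 & $2^3\cdot 3059$\\
4 & 28826 & $2^4\cdot 81067$\\
5 & 2037258 & $2^5\cdot 2864891$\\
6 & 264648426 & $2^6\cdot 186080923$\\
\hline
\end{tabular}
\end{center}

These integers tend $2$-adically to $98/45$. We show that such a limit always exists and is always rational, because it is the constant term of an exact formula.

\begin{defn}
A family of integers $A_n(q)$ has a \emph{finite expansion} if
\begin{equation}\label{eqn expansion}
A_n(q)=A_\infty(q)+\sum_{f\in\EE}a_f(q)\,q^{f(n)}
\end{equation}
for all $n\geq0$ and all prime powers $q$. Here $A_\infty(q)$ and the $a_f(q)$ are rational numbers independent of $n$, and $\EE$ is a finite set, independent of $q$, of integer-valued polynomials with zero constant term and positive leading coefficient.
\end{defn}

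\begin{thm}\label{thm main}
Let $c,d\geq1$.
\begin{enumerate}
\item $M^c_{d,n}(q)$ has a finite expansion. In particular, it converges $p$-adically as $n\to\infty$ to a rational number $M^c_{d,\infty}(q)$.
\item For all $n\geq 0$ and all $q$,
\[
d\,M^c_{d,n}(q)\equiv d\,M^c_{d,\infty}(q)\bmod q^{n+1}\ZZ_p.
\]
\item There are finitely many integers $n_i$ and rational functions $r_i\in\QQ(T)$, depending only on $c$ and $d$, such that for all $q$,
\[
M^c_{d,\infty}(q)=\sum_i r_i(q)\,M^c_{d,n_i}(q).
\]
\end{enumerate}
\end{thm}

Part (1) is higher stability to all orders. Part (2) extends Hyde's congruence, which is recovered by taking $c=1$ and $q=p^r$ with $r\to\infty$. The case $d=1$ shows that the exponent $n+1$ is optimal for every $c$, and the table shows that the factor $d$ cannot be dropped. For $c=1$ we find the exact rate in each degree in Proposition \ref{prop exact}. Part (3) retains one feature of \eqref{eqn hyde}: the count at $n=\infty$ is determined by counts at finite $n$.

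\subsection{Finite expansions for forms and ideals}
Theorem \ref{thm main} (1) follows from a general summation theorem for statistics on tuples of forms, Theorem \ref{thm sum}. That theorem applies to many other counts.

\begin{thm}\label{thm other}
Each of the following counts in $\FF_q[x_1,\ldots,x_n]$ has a finite expansion, and hence a rational $p$-adic limit.
\begin{enumerate}
\item The number of solutions, in forms of prescribed degrees, of a fixed system of weighted homogeneous equations over $\ZZ$.
\item The number of forms of degree $d$ which are sums of $r$ $d$th powers, and the number which are sums of at most $r$ reducible forms.
\item The number of homogeneous ideals with a given graded Betti table.
\item The number of homogeneous prime ideals of height $c$ and degree $d$.
\end{enumerate}
\end{thm}

\subsection{Reciprocity in higher codimension}
A complete analog of Hyde's theorem would also make the limit a rational function of $q$. This is false.

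\begin{thm}\label{thm not rational}
Let $q$ range over the powers of $17$. There are at most eleven values of $c\geq1$ for which $M^c_{13,\infty}(q)$ is a rational function of $q$, and there is a $c\leq6$ for which it is not.
\end{thm}

Thus no identity of the shape \eqref{eqn hyde}, a rational function substituted into a polynomial, holds in general. We do not decide whether all the limits with $c=2$ are rational functions, and we give no explicit bound on the set $\EE$ for $c\geq 2$.

\subsection{Related work}
Exact formulas for $c=1$ are due to Bodin \cite{Bodin} and von zur Gathen, Viola, and Ziegler \cite{GVZ}, with a motivic version by Asvin G and O'Desky \cite{GO}. Weiyan Chen \cite{Chen} proved a cohomological counterpart of Hyde's convergence. All of these concern hypersurfaces. In higher codimension, increasing $n$ with $c$ fixed is the algebraic suspension of Lawson \cite{Lawson}, and Chen, Hu, and Ma \cite{CHM} compute Poincar\'e series of Chow varieties of degree two. The unitriangular group action used in Section \ref{sec rate} appears in Hu's work on additive invariants of Chow varieties \cite{Hu}. We know of no earlier exact description of the dependence of $M^c_{d,n}(q)$ on $n$ for general $c$ and $d$.

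Our algebraic input is the theorem of Ananyan and Hochster \cite{AH} on forms of high strength, together with Schmidt's regularization procedure \cite{Schmidt}. Lemma \ref{lem good} adapts their theorem to our setting. Closely related statements are in Erman, Sam, and Snowden \cite{ESS} and, for prime ideals, in Caviglia, Chardin, McCullough, Peeva, and Varbaro \cite{CCMPV}. The invariant on which we induct is modeled on the type of a point of a $\mathbf{GL}$-variety, due to Bik, Draisma, Eggermont, and Snowden \cite{BDES}.

Theorem \ref{thm not rational} relies on a formula of Payne and Willwacher \cite{PW}. The use of weight $11$ cohomology to obstruct polynomial point counts comes from \cite{CLP, CLPW}.

\section{Finite expansions}

In this section $k$ is a finite field with $q$ elements, and every bound is independent of $k$. For a finite sequence $\lambda$ of positive integers, $k[\lambda]$ is the graded polynomial ring with variables of degrees $\lambda_1,\lambda_2,\ldots$. The letter $R$ always denotes such a ring. An \emph{extension} $R[z]$ is obtained by adjoining finitely many variables of positive degree.

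For a finite sequence $\nu$ of nonnegative integers put $R^\nu=\prod_i R_{\nu_i}$. A tuple $y\in R^\lambda$ determines a graded homomorphism $k[\lambda]\to R$, written $\phi\mapsto\phi(y)$. We order the partitions of all sizes lexicographically. This is a well-ordering, and replacing one part by any number of smaller parts decreases a partition.

\subsection{Strong tuples}
The \emph{strength} of a form is the least number of products of two forms of positive degree which sum to it, or $\infty$ if there is no such expression. A tuple $y\in R^\lambda$ is \emph{$s$-strong} if each nontrivial $k$-linear combination of entries of equal degree has strength greater than $s$. It is \emph{independent} if it is $s$-strong for all $s$, that is, if it is part of a system of variables of $R$. Strength is the same in $R$ and $R[z]$, since we may set $z=0$.

\begin{lemma}\label{lem reg}
Fix $\beta$, $\nu$, and an integer $s(\kappa)$ for each partition $\kappa$. There are an integer $s_0$ and a finite set $\Lambda$ of partitions, with parts at most $\max\nu$, having the following property. If $b\in R^\beta$ is $s_0$-strong and $x\in R^\nu$, then for some $\kappa\in\Lambda$ and $y\in R^\kappa$, the tuple $(b,y)$ is $s(\kappa)$-strong and the entries of $x$ lie in $k[b,y]$.
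\end{lemma}

\begin{proof}
Start with the partition formed by the positive entries of $\nu$, and allow the moves which replace one part of $\kappa$ by at most $2s(\kappa)$ smaller parts. By K\"onig's lemma the set $\Lambda$ of reachable partitions is finite. Let $s_0=\max_{\kappa\in\Lambda}s(\kappa)$.

Begin with $y$ equal to the entries of $x$ of positive degree. If $(b,y)$ is not $s(\kappa)$-strong, then some combination is a sum of at most $s(\kappa)$ products. It involves an entry of $y$, because $b$ is $s_0$-strong. Replace that entry by the factors of these products. This is an allowed move and does not shrink $k[b,y]$, so the process ends with the required tuple.
\end{proof}

Call $y\in R^\lambda$ \emph{good} if it is a regular sequence and $\bar k\otimes R/(y)$ is a normal domain. Then $k[y]\cong k[\lambda]$ and $R$ is free over $k[y]$. Moreover every prime $P_0\subset k[y]$ extends to a prime of $R$. Indeed, let $K$ be the fraction field of $k[y]/P_0$ and $a_i\in K$ the image of $y_i$. By flatness $R/P_0R$ embeds in $(K\otimes_kR)/(y_i-a_i)$. The associated graded ring of the latter is $K\otimes_k R/(y)$, which is a domain.

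We use the following theorem of Ananyan and Hochster \cite[Thm. A(b)]{AH}. For each $\lambda$ there is an $s_1$ such that, in any standard graded polynomial ring over any algebraically closed field, an $s_1$-strong tuple of degrees $\lambda$ is a regular sequence whose quotient is a normal domain.

\begin{lemma}\label{lem good}
Let $e\geq0$.
\begin{enumerate}
\item For each $\lambda$ with parts at most $e$, there is an $s$ such that every $s$-strong $y\in R^\lambda$ is good.
\item For each $h$ there is a finite set $\Lambda$ of partitions with parts at most $e$ having the following property. Let $J\subset R$ be generated by forms of degree at most $e$, and let $P\supseteq J$ be a prime with $\hgt P=\hgt J\leq h$. Then there is a good $y\in R^\kappa$ with $\kappa\in\Lambda$ such that $P=P_0R$, where $P_0\subset k[y]$ is a minimal prime of an ideal generated by forms of degree at most $e$.
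\end{enumerate}
\end{lemma}

\begin{proof}
We first deduce (2) from (1) for the same $e$. By B\'ezout's inequality, an ideal generated by $m$ of the generators of $J$ has at most $e^m$ minimal primes. If its height is less than $\hgt J$, we can raise the height by adding one generator of $J$ outside each minimal prime of least height. Hence a bounded number of the generators span an ideal $J_0$ of height $\hgt J$. By Lemma \ref{lem reg} and (1), they lie in $k[y]$ for a good $y$ whose degrees belong to a fixed finite set of partitions. Put $P_0=P\cap k[y]$. Since primes extend to primes and $P$ is minimal over $J_0$, we have $P=P_0R$, and $P_0$ is minimal over these generators.

We now prove (1) by induction on $e$, the case $e=0$ being trivial.

\emph{Claim.} If $f\in R$ is a form of degree $1\leq e'\leq e$ whose partial derivatives generate a proper ideal $J$ of height at most $h$, then the strength of $f$ is bounded in terms of $e$ and $h$.

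By (2) for $e'-1$, we have $J\subseteq(y)$ for a good $y$ of bounded length with degrees less than $e'$. Thus $df=0$ on the normal domain $R/(y)$. As $k$ is perfect, $f$ is a $p$th power in the fraction field of $R/(y)$, and so in $R/(y)$ itself. Hence $f=g^p+\sum y_ig_i$ with $g$ and the $g_i$ homogeneous. This proves the claim.

Let $r$ be the length of $\lambda$, put $t=rs_1$, and let $s$ be the bound in the claim for $h=2t$. Write $R=k[z_1,\ldots,z_m]$ and embed it in a standard graded polynomial ring $S$ by
\[
z_j\longmapsto\sum_{l=1}^{t+1}\ \prod_{i=1}^{\deg z_j}x_{j,l,i}.
\]
Then $S$ is free over $R$, and $\Spec S\to\Spec R$ is smooth outside a closed set of codimension at least $2t+2$.

Suppose $y\in R^\lambda$ is $s$-strong, but is not $s_1$-strong in $\bar k\otimes S$. Take a $\bar k$-combination of strength at most $s_1$. The Galois conjugates of its coefficient vector span a space defined over $k$, which has a basis of at most $r$ conjugates. So some nontrivial $k$-combination $f$ of the entries of $y$ is a sum of at most $t$ products in $\bar k\otimes S$. The common zeros of the factors form a nonempty set of codimension at most $2t$ consisting of critical points of $f$. By the chain rule on the smooth locus, and flatness, the critical locus of $f$ in $\Spec R$ is nonempty of codimension at most $2t$. This contradicts the choice of $s$.

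Therefore the theorem of Ananyan and Hochster applies to $y$ in $\bar k\otimes S$, and its conclusion descends to $\bar k\otimes R$ by faithful flatness.
\end{proof}

\subsection{Tame statistics}
Let $\LL=\QQ[Q_1^{\pm1},Q_2^{\pm1},\ldots]$. For $L\in\LL$, write $L|_R$ for its value at $Q_i=|R_i|$. A family of elements of $\LL$ is \emph{bounded} if only finitely many monomials occur in it.

\begin{lemma}\label{lem eval}
Fix $R$ and $L\in\LL$. If $L|_{R[z]}=0$ for every extension, then $L=0$. If $L|_{R[z]}$ is a power of $p$ for every extension, then $L$ has a single term, and so is a unit.
\end{lemma}

\begin{proof}
Suppose $L$ involves only $Q_1,\ldots,Q_m$. Adjoining a variable of degree $i$ raises $\dim R_i$ by one and does not affect lower degrees. So there is a sequence of extensions along which $\dim R[z]_i/\dim R[z]_{i-1}\to\infty$ for $1\leq i\leq m$. Along it, the ratio of two distinct monomials is a power of $q$ whose exponent tends to $\pm\infty$. Hence if $L\neq0$, its largest term eventually governs its absolute value and its smallest term governs its $p$-adic valuation. The values are then nonzero, and their prime-to-$p$ parts are unbounded unless these two terms coincide.
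\end{proof}

\begin{defn}
A \emph{statistic} of shape $\nu$ assigns an element $F(R;x)\in\LL$ to every $R$, over every finite field, and every $x\in R^\nu$. It is \emph{stable} if for each $\lambda$ there is an $s$ such that
\[
F(R;\phi(y))=F(k[\lambda];\phi)
\]
for all $k$, all $\phi\in k[\lambda]^\nu$, and all $s$-strong $y\in R^\lambda$. It is \emph{tame} if it is stable and its values form a bounded family.
\end{defn}

By Lemma \ref{lem reg} with $\beta$ empty, a stable statistic is tame once its values on the rings $k[\lambda]$ are bounded for each fixed $\lambda$. By Lemma \ref{lem good} (1), sufficiently strong tuples are algebraically independent, so the indicator function of a system of polynomial equations is tame. Entries of degree $0$ are scalars, on which a stable statistic may depend arbitrarily. We often pass a polynomial of fixed shape to a statistic as its list of scalar coefficients.

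\begin{thm}\label{thm sum}
Let $F(R;a,b,x)$ be a tame statistic, where $a$ is a tuple of scalars, $b\in R^\beta$ has positive degrees, and $x\in R^\nu$. There are an integer $s$ and a bounded family $L_{k,a}\in\LL$ such that
\[
\sum_{x\in R^\nu}F(R;a,b,x)|_R=L_{k,a}|_R
\]
whenever $b$ is $s$-strong. If $\beta$ is empty, this holds for every $R$.
\end{thm}

The proof subtracts from $F$ suitable multiples of functions counting the fibers of polynomial maps. Such functions are easy to sum, and the remainder is supported on simpler tuples.

\begin{proof}
Let $\cx(x/b)$ be the least partition $\kappa$ such that the entries of $x$ lie in $k[b,y]$ for some $y\in R^\kappa$. Applying a graded homomorphism to $x$ and $b$ cannot increase it. The replacement used in Lemma \ref{lem reg} gives:
\begin{itemize}
\item[$(*)$] If $b$ is independent, $x$ has entries in $k[b,y]$ with $y\in R^\kappa$, and $(b,y)$ is not independent, then $\cx(x/b)<\kappa$.
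\end{itemize}
Say $F$ has \emph{level $\leq\lambda$} if $\cx(x/b)\leq\lambda$ whenever $b$ is independent and $F(R;a,b,x)\neq0$. Define \emph{level $<\lambda$} in the same way. Every $F$ has level at most the partition formed by the positive entries of $\nu$. We prove the theorem for level $\leq\lambda$ by well-founded induction on $\lambda$, for all shapes of $a$, $b$, and $x$ at once. In a ring $k[\beta,\kappa]$, we write $\bb$ for the variables indexed by $\beta$.

\medskip\noindent\emph{Step 1: the theorem holds for level $<\lambda$.}
Apply Lemma \ref{lem reg} with $s(\kappa)$ the stability bound of $F$ for $(\beta,\kappa)$. If $b$ is $s_0$-strong, then each $x$ can be written as $\phi(b,y)$ with $\phi\in k[\beta,\kappa]^\nu$, $\kappa\in\Lambda$, and
\[
F(R;a,b,x)=F(k[\beta,\kappa];a,\bb,\phi).
\]
If this value is nonzero, then $\cx(x/b)\leq\cx(\phi/\bb)<\lambda$. For $\lambda$ empty this is impossible, and the sum is zero. Otherwise, by $(*)$, a tuple realizing $\cx(\phi/\bb)$ is independent together with $\bb$ in $k[\beta,\kappa]$. So $\cx(\phi/\bb)$ is a submultiset of $\kappa$, which leaves finitely many possibilities. Thus $F$ has level $\leq\lambda'$ for some $\lambda'<\lambda$, and the inductive hypothesis applies.

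\medskip\noindent\emph{Step 2: fibers.}
Put $C=k[\beta,\lambda]$ and $Q^\lambda=\prod_i Q_{\lambda_i}$. We construct a tame statistic $T(R;\phi,b,x)$, with $\phi\in C^\nu$ as scalar parameter, such that for every extension
\begin{equation}\label{eqn fiber}
T(R;\phi,b,x)|_{R[z]}=\#\{y\in R[z]^\lambda:\phi(b,y)=x\}.
\end{equation}
Fix $\gamma$. For $\psi\in k[\gamma]^\beta$, $\chi\in k[\gamma]^\nu$, and $g\in R^\gamma$, consider the equation
\begin{equation}\label{eqn system}
\phi(\psi(g),y)=\chi(g),\qquad y\in R^\lambda.
\end{equation}
If it is an identity in $k[\gamma,\lambda]$, then it has $Q^\lambda|_R$ solutions. Now take the indicator function of the condition that \eqref{eqn system} holds but is not an identity. This is a tame statistic in which $(\phi,\psi,\chi)$, $g$, $y$ play the roles of $a$, $b$, $x$. It vanishes when $(g,y)$ is independent, so it has level $<\lambda$ by $(*)$. By Step 1, there are $s_\gamma$ and a bounded family $L_{k,\phi,\psi,\chi}$ such that, in either case, \eqref{eqn system} has $L_{k,\phi,\psi,\chi}|_R$ solutions whenever $g$ is $s_\gamma$-strong.

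Define $T(k[\gamma];\phi,\psi,\chi)=L_{k,\phi,\psi,\chi}$. The variables of $R$ are independent in $R[z]$, so \eqref{eqn fiber} holds. If $g\in R^\gamma$ is $s_\gamma$-strong, then $T(R;\phi,\psi(g),\chi(g))$ and $T(k[\gamma];\phi,\psi,\chi)$ count the same set on every $R[z]$. They are equal by Lemma \ref{lem eval}. Thus $T$ is stable. It is bounded for each fixed $\gamma$, hence tame.

\medskip\noindent\emph{Step 3: generic fibers are units.}
Put
\[
\Phi_k=\{\phi\in C^\nu:\cx(\phi/\bb)=\lambda\},\qquad
W(R;b,x)=\sum_{\phi'\in\Phi_k}T(R;\phi',b,x).
\]
The statistic $W$ is tame. We claim that $W_\phi:=W(C;\bb,\phi)$ is a unit of $\LL$ for each $\phi\in\Phi_k$.

Let $R=C[z]$, and let $\pi:R\to C$ be the map setting $z=0$. Then $W_\phi|_R$ counts the pairs $(\phi',\theta)$ where $\phi'\in\Phi_k$ and $\theta:C\to R$ is a graded $k[\bb]$-algebra map with $\theta(\phi')=\phi$. For such a pair $\pi\theta(\phi')=\phi$. By $(*)$, the map $\pi\theta$ sends the variables of $C$ to an independent tuple. It therefore belongs to the finite group $\Gamma$ of graded $k[\bb]$-algebra automorphisms of $C$.

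The group $\Gamma$ acts freely on the pairs by $\sigma(\phi',\theta)=(\sigma\phi',\theta\sigma^{-1})$. Each orbit contains exactly one pair with $\pi\theta=1$, and this pair has $\phi'=\phi$. Extend its map $\theta$ to $R$ by fixing $z$. We obtain exactly the graded endomorphisms of $R$ which fix $\bb$, $z$, and $\phi$ and induce the identity on $R/(z)$. They act trivially on each $(z)^i/(z)^{i+1}$, so they are unipotent and form a finite $p$-group. Hence $W_\phi|_R/|\Gamma|$ is a power of $p$ for every extension $R$ of $C$. Lemma \ref{lem eval} proves the claim.

\medskip\noindent\emph{Step 4: lowering the level.}
Let $F$ have level $\leq\lambda$, and set
\[
F'(R;a,b,x)=F(R;a,b,x)-\sum_{\phi\in\Phi_k}\frac{F(C;a,\bb,\phi)}{W_\phi}\,T(R;\phi,b,x).
\]
The $W_\phi$ form a bounded family of single terms, so $F'$ is tame. We show that $F'$ has level $<\lambda$.

Let $b$ be independent and $\cx(x/b)\geq\lambda$. If $T(R;\phi,b,x)\neq0$, then $x=\phi(b,y)$ for some $y$ in an extension. Setting $z=0$, we may take $y\in R^\lambda$. Then $\cx(x/b)=\lambda$, and $(b,y)$ is independent by $(*)$. Stability gives
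\begin{equation}\label{eqn match}
F(C;a,\bb,\phi)=F(R;a,b,x),\qquad W_\phi=W(R;b,x).
\end{equation}
If $\cx(x/b)>\lambda$, it follows that every term of $F'$ vanishes. If $\cx(x/b)=\lambda$, write $x=\phi(b,y)$ with $y\in R^\lambda$. Then $\lambda\geq\cx(\phi/\bb)\geq\cx(x/b)$, so $\phi\in\Phi_k$, and $T(R;\phi,b,x)\neq0$. Thus $W(R;b,x)$ is a unit, and by \eqref{eqn match} the sum defining $F'$ equals $F(R;a,b,x)$. Again $F'=0$.

The theorem therefore holds for $F'$ by Step 1. For every $b$, \eqref{eqn fiber} gives $\sum_xT(R;\phi,b,x)|_R=Q^\lambda|_R$. So it holds for $F$.
\end{proof}

\subsection{Counting forms and ideals}

\begin{proof}[Proof of Theorem \ref{thm other}]
For the standard graded ring $R=\FF_q[x_1,\ldots,x_n]$ we have $Q_i|_R=q^{\binom{n+i-1}{i}}$. By Theorem \ref{thm sum}, the sum of a tame statistic over $R^\nu$ has the form \eqref{eqn expansion}, except that some $f$ might have negative leading coefficient. If the sum is always an integer, these $f$ have $a_f(q)=0$, since otherwise its $p$-adic valuation would tend to $-\infty$. It therefore suffices to express each count through tame statistics.

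(1) The indicator function of the solutions is tame.

(2) Take $\beta$ empty in \eqref{eqn fiber}. A tuple $x$ lies in the image of $\phi:R^\lambda\to R^\nu$ exactly when $T(R;\phi,x)\neq0$. So an image, or a finite union of images, has a tame indicator function. Both sets in question are of this kind.

(3) Let $\nu$ be a partition with $m_j$ parts equal to $j$. Suppose $x\in R^\nu$ minimally generates an ideal $I$, and write the ratio of Hilbert series as $H_I(t)/H_R(t)=\sum_ie_it^i$. With $Q_0=q$, we have $|I_j|=\prod_{i\leq j}Q_{j-i}^{e_i}|_R$. The number of minimal generating tuples of $I$ in $R^\nu$ is thus the value at $R$ of the unit
\[
\prod_j|\mathrm{GL}_{m_j}(k)|\Big(q^{-m_j}\prod_{i\leq j}Q_{j-i}^{e_i}\Big)^{m_j}.
\]
Let $w(R;x)$ be its inverse, and put $w(R;x)=0$ if $x$ is not a minimal generating tuple.

For a good tuple $y$, the free extension $k[y]\subseteq R$ preserves Betti tables and the ratio $H_I/H_R$. It also preserves and reflects minimality of generators and primality. So $w$ is stable by Lemma \ref{lem good} (1). On the rings $k[\lambda]$ with $\lambda$ fixed, the $e_i$ with $i\leq\max\nu$ take finitely many values. Hence $w$ is tame, and remains so if we restrict it to a given Betti table. The sum of this restriction counts each ideal once.

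(4) The case $c=0$ is trivial, so let $c\geq1$. Restrict $w$ to the tuples for which $I$ is prime and $H_{R/I}/H_R=(1-t)^ch(t)$ with $h(1)=d$. This statistic is tame. For standard graded $R$, its sum counts the primes of height $c$ and degree $d$ with minimal generators of degrees $\nu$. It remains to see that only finitely many $\nu$ occur.

A reduced equidimensional projective variety of degree $d$ is cut out set-theoretically by forms of degree $d$. So for such a prime $P$, the ideal generated by $P_d$ has height $c$. By Lemma \ref{lem good} (2), $P=P_0R$, where $P_0$ is a minimal prime of an ideal generated in bounded degree in a bounded number of variables. Over any field, such a prime is generated in bounded degree \cite[Thm. 2.10]{vdDS}. Hence the number and the degrees of the minimal generators of $P$ are bounded in terms of $c$ and $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} (1) and (3)]
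Let $A^c_{d,n}(q)$ be the count in Theorem \ref{thm other} (4). Separating the homogeneous primes of $\FF_q[x_0,\ldots,x_n]$ according to whether they contain $x_0$ gives
\[
M^c_{d,n}(q)=A^c_{d,n+1}(q)-A^{c-1}_{d,n}(q).
\]
This proves (1), after absorbing constant terms of exponents into the coefficients.

For (3), list $\{0\}\cup\EE$ as $f_0,\ldots,f_m$ in order of eventual growth. We choose large $n_0<\cdots<n_m$ successively, so that the leading principal minors of $(q^{f_i(n_j)})$ are nonzero integers for all $q\geq2$. To see that this is possible, expand the minor ending at $(j,j)$ along its last column. The cofactors are integer polynomials in $q$ independent of $n_j$, and the cofactor of $q^{f_j(n_j)}$ is the previous minor. For $n_j$ large this term dominates for all $q\geq2$ at once. Cramer's rule now solves \eqref{eqn expansion} for $M^c_{d,\infty}(q)$.
\end{proof}

\section{The rate of convergence}\label{sec rate}

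Congruences between numbers are taken in $\ZZ_p$. Put $(q)_m=\prod_{i=1}^m(1-q^i)$. For all $N,m\geq0$, the Gaussian binomial coefficient satisfies
\begin{equation}\label{eqn gauss}
\binom{N}{m}_q-\frac1{(q)_m}\in q^{N-m+1}\ZZ_p.
\end{equation}

By a \emph{cone} we mean an irreducible closed subset $X\subseteq\bar k^N$ stable under scaling. It is \emph{nondegenerate} if it lies in no hyperplane. Its \emph{vertex} is the largest linear subspace $L$ with $X+L=X$. For $c\geq1$, let $D^c_{d,N}(q)$ count the nondegenerate cones of codimension $c$ and degree $d$ in $\bar k^N$ defined over $k=\FF_q$. Let $B^c_{d,N}(q)$ count those with zero vertex. Passing to the quotient by the vertex gives
\begin{equation}\label{eqn vertex}
D^c_{d,N}(q)=\sum_{m}\binom Nm_qB^c_{d,m}(q).
\end{equation}

\begin{lemma}\label{lem div}
We have $B^c_{d,N}(q)=0$ for $N<c+2$. Furthermore,
\begin{enumerate}
\item $B^c_{d,N}(q)$ is divisible by $q^{\binom{c+1}2+N-2}$;
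\item if $p>d$, then $B^c_{d,c+3}(q)$ is divisible by $q^{\binom{c+2}2+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be the group of linear substitutions $x_m\mapsto x_m+\ell_m(x_1,\ldots,x_{m-1})$. Let $X$ be a cone counted by $B^c_{d,N}(q)$, and let $H\subseteq U$ be its reduced stabilizer. The $U(\bar k)$-orbit of $X$ contains exactly $q^{\dim U-\dim H}$ cones defined over $k$. Indeed, by Lang's theorem their $U(k)$-orbits correspond to the Frobenius-twisted conjugacy classes $a$ of $H/H^0$. The stabilizers have order $q^{\dim H}z_a$, where $z_a$ is the order of the twisted centralizer, and $\sum_a1/z_a=1$. So it suffices to bound $\dim U-\dim H$ from below.

Call an index $m$ \emph{dependent} if $x_m$ is algebraic over $\bar k(x_1,\ldots,x_{m-1})$ in the function field $\bar k(X)$. Exactly $c$ indices are dependent. The indices $1$ and $2$ are not, because binary forms split and $X$ is nondegenerate. Hence $N\geq c+2$. The index $N$ is dependent, since otherwise the last coordinate axis would lie in the vertex.

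Let $H_m$ be the group of linear forms $\ell_m$ arising from elements of $H$ which fix $x_1,\ldots,x_{m-1}$. Then $\dim H=\sum_m\dim H_m$. If $m$ is dependent and $\ell\in H_m$, then $x_m+\ell$ is a conjugate of $x_m$ over $\bar k(x_1,\ldots,x_{m-1})$. So $H_m$ is finite, by nondegeneracy. Thus
\[
\dim U-\dim H\geq\sum_{m\text{ dependent}}(m-1)\geq\sum_{i=2}^c i+(N-1)=\binom{c+1}2+N-2,
\]
which proves (1).

For (2) we must exclude equality when $N=c+3$. Put $y=x_{c+2}$ and $z=x_{c+3}$. Let $V$ be the span of $x_1,\ldots,x_{c+1}$, and let $K=\bar k(V)\subset\bar k(X)$. Equality forces $y$ to be transcendental over $K$, and $\dim H_{c+2}=c+1$. The Lie algebra of $H$ then contains a $(c+1)$-dimensional space of vector fields
\[
\ell\,\partial_y+\ell'\,\partial_z,\qquad \ell\in V,\quad\ell'\in V+\bar ky,
\]
all tangent to $X$.

Let $f\in K[Y,Z]$ be the irreducible relation between $y$ and $z$. Since $X$ is cut out by forms of degree $d$, one of these has nonzero image in $K[Y,Z]$, and so $\deg f\leq d<p$. Thus $f_Z(y,z)\neq0$, and each of our vector fields has $\ell'=\xi\ell$, where $\xi=-f_Y(y,z)/f_Z(y,z)$. By dimension every $\ell\in V$ occurs, so $\xi V\subseteq V+\bar ky$. As $\dim V\geq2$, some nonzero $\ell$ has $\xi\ell\in V$, whence $\xi\in K$. Since $y\notin K$, it follows that $\xi V\subseteq V$, and so $\xi\in\bar k$.

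Now $f_Y+\xi f_Z$ is a relation of smaller degree than $f$, so it is zero. As $\deg f<p$, this makes $f$ a polynomial in $Z-\xi Y$. Then $y$ is transcendental over $K(z-\xi y)$, so $X$ has a nonzero vertex. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main} (2)]
By Lemma \ref{lem div} (1), the series
\begin{equation}\label{eqn D limit}
D^c_{d,\infty}(q):=\sum_m\frac{B^c_{d,m}(q)}{(q)_m}
\end{equation}
converges in $\ZZ_p$. Together with \eqref{eqn gauss} and \eqref{eqn vertex}, the lemma gives $D^c_{d,N}(q)\equiv D^c_{d,\infty}(q)\bmod q^{N}$.

Let $G^c_{d,n}(q)$ count the geometrically irreducible varieties among those counted by $M^c_{d,n}(q)$. The number of affine subspaces of codimension $i$ is $q^i\binom ni_q$, which is congruent to $q^i/(q)_i$ modulo $q^{n+1}$. This handles $G^c_{1,n}(q)$. For $d\geq2$, sorting varieties by their affine span gives
\begin{equation}\label{eqn span}
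G^c_{d,n}(q)=\sum_{j=1}^cq^{c-j}\binom n{c-j}_qD^j_{d,n+1-c+j}(q),
\end{equation}
where terms with $c-j>n$ are zero. Each term is congruent to its limit modulo $q^{n+1}$. Hence $G^c_{d,n}(q)\equiv G^c_{d,\infty}(q)\bmod q^{n+1}$ for all $d$.

Finally, a variety irreducible over $\FF_q$ is a Frobenius orbit, of some size $e$, of geometrically irreducible varieties of degree $d/e$. So
\begin{equation}\label{eqn orbits}
M^c_{d,n}(q)=\sum_{e\mid d}\frac1e\sum_{r\mid e}\mu(e/r)\,G^c_{d/e,n}(q^r).
\end{equation}
Multiplying by $d$ clears the denominators and gives the congruence.
\end{proof}

\subsection{Examples}
Removing pairs of hyperplanes from the space of quadrics gives
\[
D^1_{2,N}(q)=\frac{q^{\binom{N+1}2}-1}{q-1}-\binom{N+1}2_q.
\]
Since $D^2_{2,N}(q)=0$, equations \eqref{eqn span} and \eqref{eqn orbits} yield the table in the introduction and the limit $M^2_{2,\infty}(2)=\frac83-\frac{22}{45}=\frac{98}{45}$.

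For hypersurfaces the finite expansion is explicit, and it gives the exact rate of convergence.

\begin{prop}\label{prop exact}
Let $n\geq2$, and let $d'$ be $d$ divided by the product of its distinct prime factors. The rational function $M^1_{d,n}(q)-M^1_{d,\infty}(q)$ vanishes at $q=0$ to order exactly $n+\max(1,d'-1)$.
\end{prop}

\begin{proof}
Put $N_j=\binom{n+j}j$. By unique factorization,
\[
\prod_{j\geq1}(1-t^j)^{-M^1_{j,n}(q)}=1+\sum_{j\geq1}\frac{q^{N_j}-q^{N_{j-1}}}{q-1}\,t^j.
\]
Divide by the limit $(1-q+qt)/(1-q)$ and take logarithms. M\"obius inversion gives
\[
M^1_{d,n}(q)-M^1_{d,\infty}(q)=\sum_{e\mid d}\mu(d/e)\frac ed\,[t^e]\log\Big(1-\frac{1-t}{1-q+qt}\sum_{j\geq1}q^{N_j}t^j\Big).
\]
The term of the logarithm linear in $q^{N_1}$ contributes $-q^{n+1}/(1-q)$ to $[t^1]$ and $q^{n+1}(-q)^{e-2}/(1-q)^e$ to $[t^e]$ for $e\geq2$. This has order $n+\max(1,e-1)$. The term with indices $j_1,\ldots,j_r$ contributes order at least
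\[
\max\Big(\sum_iN_{j_i},\ e+\sum_i(N_{j_i}-j_i-1)\Big).
\]
For $n\geq2$ this is strictly larger, unless $r=j_1=1$. The least $e$ with $\mu(d/e)\neq0$ is $d'$. A tie in order occurs only between $e=1$ and $e=2$, when $d$ is even and squarefree, and then the leading coefficient is $-3\mu(d)/d\neq0$.
\end{proof}

\section{Failure of liminal reciprocity}

In this section $q=17^r$, and $o(1)$ denotes a quantity tending $17$-adically to $0$ as $r\to\infty$. We show that $D^6_{13,\infty}(q)$ detects the cusp form of weight $12$. The Ramanujan number $\tau(17)=-6905934$ is prime to $17$. So, after fixing an embedding $\overline\QQ\subset\overline\QQ_{17}$, exactly one root $\alpha$ of $T^2-\tau(17)T+17^{11}$ is a unit.

Sums over $C$ run over isomorphism classes of smooth projective geometrically connected curves over $\FF_q$. Define $\sigma_i(C)$ and $\mu_j(C)$ from the zeta function by
\[
Z_C(t)=\sum_i\sigma_i(C)t^i,\qquad Z_C(t)^{-1}=\sum_j\mu_j(C)t^j.
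\]
For $g\geq2$ put
\[
S_{g,i,j}(q)=\sum_{C\text{ of genus }g}\frac{\sigma_i(C)\mu_j(C)}{|\Aut C|}.
\]

\subsection{Weight eleven}
The weight $11$ part of $H_c^*(\MM_{g,n})$ is a sum of copies of the two-dimensional Galois representation attached to the cusp form of weight $12$; see \cite{CLP} and \cite[Sec. 1]{PW}. Let $\chi_g$ be half of its $S_n$-equivariant Euler characteristic, summed over $n$ and written in the power sums $p_e$. Put $P_e=1+p_e$ and
\[
Y_\ell=\frac1\ell\sum_{e\mid\ell}\mu(\ell/e)P_eu^{-e},\qquad
W_\ell=\frac1\ell\sum_{e\mid\ell}\mu(\ell/e)(1-w^e).
\]
With $\mathsf B_m$ the Bernoulli polynomials, define $\Pi$ by
\[
\log\Pi=\sum_{\ell\geq1}\Big(W_\ell\log\big(\ell u^\ell(1-u^\ell)Y_\ell\big)-\sum_{m\geq1}\frac{\mathsf B_{m+1}(W_\ell)-\mathsf B_{m+1}(0)}{m(m+1)\,Y_\ell^m}\Big).
\]
Payne and Willwacher \cite[Thm. 7.1]{PW} prove that
\begin{equation}\label{eqn PW}
\sum_{g\geq1}\chi_gu^{g-1}=-\sum_{m=0}^{10}[w^m](\Pi-1).
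\end{equation}
Here we have rescaled their $p_e$ by $u^{-e}$ and written their ratios of gamma functions as Stirling series.

\begin{lemma}\label{lem eleven}
Each $S_{g,i,j}(17^r)$ is a finite $\QQ$-linear combination of $r$th powers of algebraic integers. If $g+j\leq6$, the coefficient of $\alpha^r$ in $S_{g,g,j}(17^r)$ is $-1$ for $(g,j)=(6,0)$, and is zero otherwise.
\end{lemma}

\begin{proof}
With $x$ running over closed points, the trace formula gives
\[
\sum_{C\text{ of genus }g}\frac{\prod_{x\in C}P_{\deg x}}{|\Aut C|}=\sum_{n\geq0}\frac1{n!}\sum_{\sigma\in S_n}p_\sigma\sum_m(-1)^m\operatorname{tr}\big(\sigma\,\mathrm{Frob}_q\mid H^m_c(\MM_{g,n})\big).
\]
Specialize to $P_e=(1-t^e)/(1-v^e)$. The product becomes $Z_C(v)/Z_C(t)$, so the coefficient of $v^it^j$ is $S_{g,i,j}(q)$. Only $n\leq i+j$ contributes to it. This proves the first assertion, and shows that the coefficient of $\alpha^r$ is $[v^it^j]\chi_g$.

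The coefficient of each monomial in $u,v,t$ in $\Pi$ is a polynomial in $w$, and $\Pi=1$ at $w=1$. So \eqref{eqn PW} gives
\[
[v^it^j]\chi_g=\sum_{m\geq11}[u^{g-1}v^it^jw^m]\,\Pi.
\]
Write $\Pi=\Pi_0\Pi_1$, where $\Pi_0$ is the value at $u=0$. By the cyclotomic identity,
\[
\Pi_0=\prod_\ell P_\ell^{W_\ell}=\frac{(1-t)(1-wv)}{(1-v)(1-wt)}.
\]
The polynomial $W_\ell$ has leading term $-w^\ell/\ell$, and
\[
\ell u^\ell Y_\ell=P_\ell\Big(1+\sum_{e\mid\ell,\ e<\ell}\mu(\ell/e)\frac{P_e}{P_\ell}u^{\ell-e}\Big).
\]
Hence every monomial $u^aw^b$ in $\log\Pi_1$ has $b\leq2a$. Equality arises only from the divisor $e=\ell/2$ inside the logarithm and from the Bernoulli term $m=1$. The terms with $b=2a$ sum to
\[
\sum_{a\geq1}\frac{(uw^2)^a}{2a}\Big(\frac{P_a}{P_{2a}}-\frac1{P_a}\Big),
\]
which at $t=0$ equals $-\log(1-uvw^2)$.

It follows that $[u^{g-1}t^j]\Pi$ has degree at most $2(g-1)+(j+1)$ in $w$. For $g+j\leq6$ this is at most $10$, except that it is $11$ for $(g,j)=(6,0)$. In that case
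\[
[u^5t^0w^{11}]\Pi=\frac{-v}{1-v}\cdot v^5,
\]
and the coefficient of $v^6$ is $-1$.
\end{proof}

\subsection{Curves of degree thirteen}

\begin{prop}\label{prop D}
$D^6_{13,\infty}(q)$ is not a rational function of $q=17^r$.
\end{prop}

\begin{proof}
Since $17>13$, Lemma \ref{lem div} and \eqref{eqn D limit} give
\begin{equation}\label{eqn leading}
D^6_{13,\infty}(q)\equiv B^6_{13,8}(q)/(q)_8\bmod q^{29}.
\end{equation}
Here $B^6_{13,8}(q)$ counts nondegenerate geometrically irreducible curves of degree $13$ in $\PP^7$. By normalization, such a curve is given by a smooth curve $C$, a line bundle $L$ of degree $13$, and a basepoint-free $8$-dimensional subspace of $H^0(L)$ with a basis up to scaling. Conversely, all such data define a birational map onto the image, because $13$ is prime. In particular $\Aut C$ acts freely on them.

By Clifford's theorem, a line bundle of degree at most $13$ with at least $8$ independent sections is nonspecial. So $C$ has genus $g\leq6$, and for an effective divisor $E$ of degree $j$ the number of $8$-dimensional subspaces of $H^0(L-E)$ is $\binom{14-g-j}8_q$ if $g+j\leq6$, and zero otherwise. Let $h_C$ be the class number of $C$. M\"obius inversion over the base divisor gives
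\begin{equation}\label{eqn curves}
B^6_{13,8}(q)=|\mathrm{PGL}_8(\FF_q)|\sum_{g+j\leq6}\binom{14-g-j}8_q\sum_{C\text{ of genus }g}\frac{h_C\,\mu_j(C)}{|\Aut C|}.
\end{equation}

The terms with $g=0$ are rational functions of $q$. For $g=1$, the weight $h_C/|\Aut C|$ is the usual mass of an elliptic curve, and $\mu_j(C)$ is a polynomial in $q$ and the Frobenius trace, of degree at most $5$ in the latter. The odd moments of the trace vanish, and the moments of order $0,2,4$ are $q$, $q^2-1$, and $2q^3-3q-1$ \cite{Ihara}. So these terms are rational functions too. For $g\geq2$, Riemann--Roch gives $h_C=\sigma_g(C)-q\,\sigma_{g-2}(C)$.

The Gaussian binomials in \eqref{eqn curves} are $1$ modulo $q$, the $S_{g,i,j}(q)$ are $17$-adically bounded by Lemma \ref{lem eleven}, and $|\mathrm{PGL}_8(\FF_q)|/(q)_8=q^{28}/(q-1)$. Hence \eqref{eqn leading} gives
\[
\frac{q-1}{q^{28}}D^6_{13,\infty}(q)=\rho(q)+S(q)+o(1),\qquad S(q)=\sum_{g\geq2,\ g+j\leq6}S_{g,g,j}(q),
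\]
for a rational function $\rho$.

Suppose $D^6_{13,\infty}$ is a rational function. Then $S(17^r)$ differs by $o(1)$ from a rational function of $17^r$. That function is bounded as $r\to\infty$, hence regular at $0$, so $S(17^r)$ converges. By Lemma \ref{lem eleven}, $S(17^r)=\sum_\gamma m_\gamma\gamma^r$ with $m_\alpha=-1$. Let $\mathsf T$ be the shift $r\mapsto r+1$, and apply $(\mathsf T-1)\prod_{\gamma\neq\alpha}(\mathsf T-\gamma)$. We find that a nonzero multiple of $\alpha^r$ tends to $0$. This is impossible, since $\alpha$ is a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm not rational}]
By \eqref{eqn orbits}, $M^c_{13,\infty}(q)$ and $G^c_{13,\infty}(q)$ differ by a rational function. A nondegenerate variety of degree $13$ has codimension at most $12$. So the limit of \eqref{eqn span} reads
\[
\frac{(q)_c}{q^c}\,G^c_{13,\infty}(q)=\sum_{j=1}^{12}q^{-j}D^j_{13,\infty}(q)\prod_{i=0}^{j-1}(1-q^{c-i}).
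\]
The polynomials $\prod_{i=0}^{j-1}(1-q^{-i}T)$, for $1\leq j\leq12$, form a basis of the polynomials in $T$ of degree at most $12$ vanishing at $T=1$. If $G^c_{13,\infty}$ were a rational function for twelve values of $c\geq1$, then interpolation at the points $T=q^c$ would make every $D^j_{13,\infty}$ a rational function. This contradicts Proposition \ref{prop D}. The equations for $c=1,\ldots,6$ form a triangular system determining $D^6_{13,\infty}$, which gives the last assertion.
\end{proof}

\end{document}
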